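\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\dF}{d_{\mathcal{F}}}

\begin{document}
\title{Basic elliptic operators on arbitrary foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a basic transversally elliptic operator on any foliation of a closed manifold, Riemannian or not, is Fredholm on basic sections and on every leafwise cohomology group, and we express the alternating sum of its indices as a characteristic number. In codimension at least three, we reduce every such operator on a Riemannian foliation to a Hermitian one, and we show that on all other foliations the geometric operators act on finite-dimensional spaces of basic sections.
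\end{abstract}

\maketitle

\section{Introduction}

An elliptic operator on a closed manifold is Fredholm. In \cite{EK}, El Kacimi extended this fact to foliations. Suppose that $\F$ is a Riemannian foliation of a closed manifold $M$, and that $E_1$ and $E_2$ are foliated bundles with invariant Hermitian metrics and basic connections. Then a basic transversally elliptic operator
\begin{equation*}
D:\Gamma_b(E_1)\rightarrow\Gamma_b(E_2)
\end{equation*}
between the spaces of basic sections has a finite \textbf{basic index}
\begin{equation*}
\ind_b(D)=\dim\ker D-\dim\operatorname{coker}D .
\end{equation*}
The proof uses Molino theory \cite{Mo} to convert $D$ into an equivariant operator, and this requires the metrics on both the foliation and the bundles. The later index formulas keep these hypotheses. They include the formula of Br\"uning, Kamber, and Richardson \cite{BKR}, the local formula of Gorokhovsky and Lott \cite{GL}, and the sum over critical leaf closures obtained by Prokhorenkov and Richardson \cite{PR} from Witten deformation.

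In this paper we remove both hypotheses. Let $\F$ be any smooth foliation of $M$, and let $E_1$ and $E_2$ be any foliated bundles. The basic sections form the degree zero part of the leafwise cohomology $H^*(\F;E)$, which is in general infinite-dimensional and not Hausdorff. Our first result (Theorem \ref{FredholmTheorem}) is that $D$ has finite-dimensional kernel and cokernel on each $H^j(\F;E_1)$. In particular, the basic index always exists. The resulting indices $\ind_j(D)$, of which $\ind_0(D)$ is the basic index, satisfy
\begin{equation*}
\sum_j(-1)^j\,\ind_j(D)=\left\langle e(T\F)\,\mathcal I(\sigma),[M]\right\rangle .
\end{equation*}
Here $e(T\F)$ is the Euler class of the leaves and $\mathcal I(\sigma)$ is the Atiyah--Singer class of the transverse symbol.

One then wants to know how far this theory extends beyond the classical one. El Kacimi asked whether a basic transversally elliptic operator on functions forces the foliation to be Riemannian \cite[Question 2.9.2]{AEHR}. Liu \cite{Liu} recently showed that it does, and that the same is true for operators from a bundle to itself. Index theory requires two different bundles, and then the answer changes: such operators exist exactly on the transversely conformal foliations (Proposition \ref{ExistenceProposition}). Our second result (Theorem \ref{MainTheorem}) describes them when the codimension $q$ is at least three.

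\begin{enumerate}
\item If $\F$ is Riemannian, then all basic sections lie in canonical subbundles of $E_1$ and $E_2$ that are preserved by $D$ and satisfy El Kacimi's hypotheses. Thus the basic index of an arbitrary operator is a basic index in the classical sense.

\item If $\F$ is not Riemannian, then $\Gamma_b(E_1)$ and $\Gamma_b(E_2)$ are finite-dimensional whenever $E_1$ is built from tensors, spinors, densities, and Hermitian bundles. The same holds for all bundles with basic connections, and for all bundles if $\F$ has no invariant transverse measure.
\end{enumerate}

So, for geometric operators, an infinite supply of basic sections forces the foliation to be Riemannian. We do not know whether (2) holds with no condition on the bundles or on measures. Its analogue in codimension one fails (Example \ref{CodimOneExample}).

It is shown in \cite{PR} that basic Dirac operators on Riemannian foliations of odd codimension have index zero. Using (1), we extend this to operators of any order between any foliated bundles, when $\F$ is transversally oriented and $q\geq3$ (Corollary \ref{OddCorollary}). The Riemannian hypothesis cannot be dropped (Example \ref{HopfExample}).

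The proof of Theorem \ref{FredholmTheorem} builds an elliptic complex on $M$. The model for this is the elliptic resolution of the sheaf of transversely holomorphic functions, due to Duchamp and Kalka \cite{DuKa} and G\'omez-Mont \cite{GM}. For the de Rham complex of a Riemannian foliation, the corresponding finiteness theorem is that of \cite{Al}. Statement (1) rests on a Liouville theorem for elliptic systems in dimension at least three. Statement (2) rests on a rescaling argument in the style of Zalcman \cite{Za}. That argument also shows that a non-Riemannian conformal foliation with $q\geq3$ is transversely M\"obius. We do not claim this fact as new: see Frances and Tarquini \cite{FT, Ta} for the analytic case and Zhukova \cite{Zh} for the general statement.

Section \ref{PrelimSection} fixes notation and settles the existence question. The Fredholm property and the index formula are proved in Section \ref{FredholmSection}. We prove the Liouville theorem in Section \ref{LiouvilleSection} and apply it to Riemannian foliations in Section \ref{RiemannianSection}. The remaining foliations are treated in Section \ref{ConformalSection}, and Section \ref{ExamplesSection} contains examples.

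\section{Basic elliptic operators}\label{PrelimSection}

\subsection{Preliminaries and notation}

Let $M$ be a closed, connected manifold with a smooth foliation $\F$ of codimension $q\geq1$, and let $Q=TM/T\F$. A \textbf{foliated bundle} is a complex vector bundle $E\rightarrow M$ with a flat partial connection along the leaves. We assume neither an invariant metric nor a basic connection. A local section is \textbf{basic} if it is parallel along the leaves. The partial connection extends to a differential $\dF$ on
\begin{equation*}
\Omega^j(E)=\Gamma(\Lambda^jT^*\F\otimes E),
\end{equation*}
with cohomology $H^j(\F;E)$. Thus $H^0(\F;E)$ is the space $\Gamma_b(E)$ of smooth global basic sections.

Over a foliation chart with leafwise coordinates $x$ and transverse coordinates $y$, the bundle $E$ has frames of basic sections. A \textbf{basic differential operator} of order $m$ from $E_1$ to $E_2$ is a map between the sheaves of basic sections that has the form
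\begin{equation*}
D=\sum_{|\alpha|\leq m}a_\alpha(y)\,\partial_y^\alpha
\end{equation*}
in such frames. Its transverse symbol is $\sigma(\xi)=\sum_{|\alpha|=m}a_\alpha\xi^\alpha$, for $\xi\in Q^*$. We call $D$ a \textbf{basic elliptic operator} if $m\geq1$, the bundles are nonzero, and $\sigma(\xi)$ is invertible for all $\xi\neq0$.

Let $T'$ be a finite disjoint union of transverse discs. Let $T$ be a union of smaller concentric discs that meets every leaf. We fix a Riemannian metric $g$ on $T'$ and trivializations of the bundles over $T'$. The discs and these data are assumed to extend slightly beyond the boundary of $T'$.

A leafwise path between two points of $T'$ determines a \textbf{holonomy germ} $(h,A)$. Here $h$ is the germ of a diffeomorphism of $T'$, and $A:E_y\rightarrow E_{h(y)}$ is parallel translation along the nearby leaves. A \textbf{holonomy map} is a pair $(h,A)$ on a connected open set, all of whose germs are holonomy germs. Basic sections, metrics, and connections on $M$ correspond to holonomy-invariant ones on $T'$. The compactness of $M$ has two standard consequences.

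\begin{enumerate}
\item[(H1)] Every holonomy germ between points of $\overline T$ is a product $g_n\cdots g_1$ of germs between points of $\overline T$, taken from a fixed finite set of holonomy maps. There are constants $\delta_0>0$ and $L\geq1$ such that each factor is defined and $L$-Lipschitz on the $\delta_0$-ball about its source.

\item[(H2)] Every point of $T'$ is carried into $T$ by one of finitely many holonomy maps, which together with their inverses have bounded derivatives. Hence bounds for germs between points of $T$ give bounds for all germs.
\end{enumerate}

We often extend a germ to a ball $B$ by induction on $n$ in (H1). If a partial product has been extended to $B$ and its image has diameter less than $\delta_0$, then the next partial product also extends to $B$.

The foliation is \textbf{Riemannian} if $g$ can be chosen so that every $h$ is an isometry, and \textbf{conformal} if $g$ can be chosen so that every $h$ is conformal. In the conformal case we always make such a choice, and we write $h^*g=|h'|^2g$. A \textbf{density of weight} $a$ is a function $\varphi$ on $T'$ such that
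\begin{equation*}
\varphi(h(y))=|h'(y)|^a\,\varphi(y)
\end{equation*}
for every holonomy map $h$. The smooth densities of weight $a$ are the basic sections of a foliated line bundle $\mathcal L^a$. Continuous densities are bounded, since $M$ is compact.

\subsection{Existence of basic elliptic operators}

\begin{proposition}\label{ExistenceProposition}
A foliation admits a basic elliptic operator if and only if it is conformal.
\end{proposition}

\begin{proof}
Given $D$, the set
\begin{equation*}
N_y=\{\xi\in Q_y^*:|\det\sigma(\xi)|\leq1\}
\end{equation*}
is a compact neighborhood of $0$. It depends on volume elements for $E_1$ and $E_2$, but only up to dilation. The quadratic form $v\mapsto\int_{N_y}\xi(v)^2\,d\xi$ on $Q_y$ is therefore determined by $D$ up to a positive factor. It is positive definite, and polar coordinates show that it is smooth in $y$. Its conformal class is holonomy-invariant.

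Conversely, suppose that $\F$ is conformal. If $q\geq2$, the conformal Laplacian is a basic elliptic operator from $\mathcal L^{1-q/2}$ to $\mathcal L^{-1-q/2}$. If $q=1$, we use the exterior derivative on functions.
\end{proof}

\begin{remark}
The quadratic form above is the Binet--Legendre construction of \cite{MT}. When $E_1=E_2$, the determinant needs no choices and one obtains an invariant metric. This is the case treated in \cite{Liu}.
\end{remark}

\section{The Fredholm property and the index formula}\label{FredholmSection}

The operator $D$ is defined only on basic sections, so we first extend it to leafwise forms.

\begin{lemma}\label{DivisionLemma}
Let $P$ be a differential operator of order at most $k$ from $\Omega^j(E)$ to the sections of a vector bundle. If $j\geq1$, suppose that $P\dF=0$. If $j=0$, suppose that $P$ annihilates all local basic sections. Then $P=P'\dF$ for a differential operator $P'$ of order at most $k-1$.
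\end{lemma}

\begin{proof}
The statement is local, since we may multiply $P'$ on the left by a partition of unity. In a foliation chart with a basic frame, $\dF=\sum dx_i\wedge\partial_{x_i}$ has constant coefficients. Write $P$, with its coefficients on the left, as a polynomial in the commuting variables $\partial_x,\partial_y$. Composition on the right with $\dF$ is then the Koszul differential of the variables $\partial_{x_i}$. The Koszul complex is graded by polynomial degree. It is exact except at $j=0$, where the image consists of the polynomials that vanish when all $\partial_{x_i}$ are set to zero. These are exactly the operators that annihilate basic sections.
\end{proof}

\begin{lemma}\label{LiftLemma}
There are differential operators $D_j:\Omega^j(E_1)\rightarrow\Omega^j(E_2)$ of order at most $m$ such that $D_0=D$ on local basic sections and $\dF D_j=D_{j+1}\dF$. The induced maps on $H^j(\F;E_1)$ are independent of the choice of the $D_j$. At a covector $\xi\in Q^*$, the symbol of order $m$ of $D_j$ is $1\otimes\sigma(\xi)$.
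\end{lemma}

\begin{proof}
Define $D_0$ by gluing the local expressions for $D$ with a partition of unity. Then $\dF D_0$ annihilates local basic sections, so $\dF D_0=D_1\dF$ by Lemma \ref{DivisionLemma}. Inductively,
\begin{equation*}
\dF D_j\dF=\dF^2D_{j-1}=0,
\end{equation*}
and the same lemma provides $D_{j+1}$.

Let $D_j'$ be a second such family over an open set. We construct operators $H_j$ of order at most $m-1$, with $H_0=0$, such that
\begin{equation}\label{homotopy}
D_j-D_j'=\dF H_j+H_{j+1}\dF .
\end{equation}
The operator $D_0-D_0'$ annihilates local basic sections, which gives $H_1$. If \eqref{homotopy} holds for $j-1$, then $(D_j-D_j'-\dF H_j)\dF=0$, which gives $H_{j+1}$.

Equation \eqref{homotopy} proves that the induced maps agree. The symbol of $\dF$ vanishes on $Q^*$, so it also shows that $D_j$ and $D_j'$ have the same symbol there. In a foliation chart we may take $D_j'$ to be $D$ acting on the coefficients of forms, and this has symbol $1\otimes\sigma(\xi)$.
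\end{proof}

Let $\mathcal I(\sigma)$ be the class that Atiyah and Singer \cite{AS} attach to a symbol. Up to their sign convention, it is the integral of $\mathrm{ch}(\sigma)$ over the fibers of $Q^*$, multiplied by $\mathrm{Td}(Q\otimes\C)$. For the foliation by points, $\langle\mathcal I(\sigma),[M]\rangle$ is the index. The classes $\mathcal I(\sigma)$ and $e(T\F)$ have rational coefficients, twisted by the orientations of $Q$ and $T\F$ respectively.

\begin{theorem}\label{FredholmTheorem}
Let $D$ be a basic elliptic operator on any foliation of a closed manifold. For every $j$, the map
\begin{equation*}
D:H^j(\F;E_1)\rightarrow H^j(\F;E_2)
\end{equation*}
has finite-dimensional kernel and cokernel. In particular, $D$ is a Fredholm operator from $\Gamma_b(E_1)$ to $\Gamma_b(E_2)$. The indices $\ind_j(D)$ of these maps satisfy
\begin{equation}\label{IndexFormula}
\sum_j(-1)^j\,\ind_j(D)=\left\langle e(T\F)\,\mathcal I(\sigma),[M]\right\rangle .
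\end{equation}
\end{theorem}

\begin{proof}
Consider the mapping cone
\begin{equation*}
K^j=\Omega^j(E_1)\oplus\Omega^{j-1}(E_2),\qquad \partial(u,v)=(\dF u,\ D_ju-\dF v).
\end{equation*}
Choose invertible pseudodifferential operators $\Lambda^s$ with principal symbol $|\zeta|^s$. Conjugate $\partial$ by $\Lambda^{-j}$ on $\Omega^j(E_1)$ and by $\Lambda^{-j-m}$ on $\Omega^j(E_2)$. This gives an isomorphic complex of operators of order zero.

At a unit covector $\zeta$, the symbol complex is the cone of a chain map between two Koszul complexes. Their differential is exterior multiplication by $\zeta'=\zeta|_{T\F}$. If $\zeta'\neq0$, both Koszul complexes are exact. If $\zeta'=0$, the chain map is $1\otimes\sigma(\zeta)$ by Lemma \ref{LiftLemma}, and this is an isomorphism. In both cases the cone is exact. Thus $K^*$ is an elliptic complex, and its cohomology is finite-dimensional.

The exact sequences
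\begin{equation*}
0\rightarrow\operatorname{coker}\left(D|_{H^{j-1}}\right)\rightarrow H^j(K^*)\rightarrow\ker\left(D|_{H^j}\right)\rightarrow0
\end{equation*}
prove the first assertion. For $j=0$ the range is closed, because it has finite codimension in a Fr\'echet space and $D$ is continuous. The sequences also show that the left side of \eqref{IndexFormula} is the Euler characteristic of $K^*$.

Choose a splitting $T^*M=T^*\F\oplus Q^*$, and write $\zeta=(\zeta',\xi)$. Then $1\otimes\sigma(\xi)$ is another chain map between the Koszul complexes, and it agrees with the first one where $\zeta'=0$. The linear homotopy between the two chain maps has exact cones for all $\zeta\neq0$. Hence the symbol class of $K^*$ is the product of $\sigma$ with the de Rham symbol of $T\F$. The Atiyah--Singer class is multiplicative, and that of the de Rham symbol is the Euler class. The index theorem \cite{AS} now gives \eqref{IndexFormula}.
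\end{proof}

\section{A Liouville theorem for elliptic systems}\label{LiouvilleSection}

In this section $q\geq3$. An \textbf{elliptic symbol} is a polynomial map $\sigma:\R^q\rightarrow\mathrm{Hom}(V,\widetilde V)$, homogeneous of degree $m\geq1$, that is invertible away from $0$. Here $V$ and $\widetilde V$ are finite-dimensional complex vector spaces.

A morphism $\sigma\rightarrow\sigma'$ is a pair of linear maps $(C,\widetilde C)$ with $\sigma'(\xi)C=\widetilde C\sigma(\xi)$ for all $\xi$. The two maps have the same rank and determine each other, and we often denote the pair by $C$. Kernels, images, and cokernels of morphisms are again elliptic symbols. Thus the elliptic symbols of degree $m$ form an abelian category of finite length, in which Schur's lemma holds.

\begin{lemma}\label{AlgebraLemma}
Let $C_1,\dots,C_q$ be morphisms from $\sigma$ to $\sigma'$ such that
\begin{equation*}
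\sum_i\frac{\partial\sigma'}{\partial\xi_i}(\xi)\,C_i=0
\end{equation*}
for all $\xi$. Then every $C_i$ is zero.
\end{lemma}

\begin{proof}
Suppose not. Replace $\sigma'$ by the sum of the images of the $C_i$, and then by a simple quotient of that sum. We may thus assume that $\sigma'$ is simple and that some $C_i$ is nonzero.

The image of $(C_1,\dots,C_q):\sigma\rightarrow(\sigma')^{\oplus q}$ contains a simple subobject, which is isomorphic to $\sigma'$. By Schur's lemma it consists of the vectors $(w_1v,\dots,w_qv)$ for a fixed nonzero $w\in\C^q$. The hypothesis gives $\sum w_i\,\partial\sigma'/\partial\xi_i=0$. Hence the polynomial $p=\det\sigma'$ is invariant under translation by $\C w$.

Write $w=a+ib$ with $a$ and $b$ real. Since $p(w)=p(0)=0$ and $p$ has no other real zero, $a$ and $b$ are linearly independent. Since $q\geq3$, there is a real vector $e$ outside their span. Now $b\equiv ia$ modulo $\C w$, so
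\begin{equation*}
p(e+sa+tb)=p\left(e+(s+it)a\right)\qquad(s,t\in\R).
\end{equation*}
The right side is a nonconstant polynomial in $s+it$, with leading coefficient $p(a)\neq0$. A root of it gives a nonzero real zero of $p$, which is impossible.
\end{proof}

Let $D$ and $D'$ be elliptic operators of order $m$ on a connected open subset of $\R^q$. A \textbf{morphism} from $D$ to $D'$ is a pair $(C,\widetilde C)$ of smooth bundle maps such that $D'C=\widetilde CD$.

\begin{proposition}\label{LiouvilleProposition}
Let $(C,\widetilde C)$ be a morphism from $D$ to $D'$.
\begin{enumerate}
\item It satisfies a linear system $\partial_i(C,\widetilde C)=\Theta_i\cdot(C,\widetilde C)$, $1\leq i\leq q$, in which $\Theta_i$ is a fixed smooth function of the coefficients of $D$ and $D'$ and their first derivatives. In particular, a morphism is determined by its value at one point.
\item The map $C$ has constant rank, and $D$ restricts to an elliptic operator from $\ker C$ to $\ker\widetilde C$.
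\end{enumerate}
\end{proposition}

\begin{proof}
Let $p$ and $p'$ be the parts of order $m-1$ of the full symbols. The terms of order $m$ in $D'C=\widetilde CD$ give $\sigma'C=\widetilde C\sigma$. Differentiating this relation and then comparing the terms of order $m-1$, we obtain
\begin{align*}
\sigma'\,\partial_iC-(\partial_i\widetilde C)\,\sigma&=\widetilde C\,\partial_i\sigma-(\partial_i\sigma')\,C,\\
\sum_i\frac{\partial\sigma'}{\partial\xi_i}\,\partial_iC&=\widetilde Cp-p'C .
\end{align*}
The left sides define a linear map $\Phi$ of the unknowns $(\partial_iC,\partial_i\widetilde C)$. By Lemma \ref{AlgebraLemma}, $\Phi$ is injective. Applying its left inverse $(\Phi^*\Phi)^{-1}\Phi^*$, which depends smoothly on $\sigma$ and $\sigma'$, proves (1).

Let $k$ be the rank of $C$ at a point $y_0$. Near $y_0$, choose smooth frames in which
\begin{equation*}
C=\begin{pmatrix}I_k&0\\0&c\end{pmatrix},\qquad\widetilde C=\begin{pmatrix}I_k&0\\0&\widetilde c\end{pmatrix},\qquad c(y_0)=\widetilde c(y_0)=0 .
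\end{equation*}
At $y_0$, the relation $\sigma'C=\widetilde C\sigma$ gives $\sigma_{12}=0$ and $\sigma'_{21}=0$. Hence the blocks $D_{22}$ and $D'_{22}$ are elliptic near $y_0$. The lower right block of $D'C=\widetilde CD$ reads $D'_{22}c=\widetilde cD_{22}$. So $(c,\widetilde c)$ is a morphism that vanishes at $y_0$, and by (1) it vanishes near $y_0$.

Thus the rank is constant. Finally, $Cu=0$ implies $\widetilde CDu=0$, and the symbol of the restriction is injective between bundles of equal rank.
\end{proof}

\begin{remark}
Both parts fail for $q=2$, since every holomorphic function is a morphism from $\overline\partial$ to itself.
\end{remark}

\section{Operators on Riemannian foliations}\label{RiemannianSection}

\subsection{Averaging over bounded holonomy}

Averaging over the closure of the holonomy groupoid is a familiar device for Riemannian foliations; see \cite[Section 2]{GL}. We need a version that does not start from an invariant metric.

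We use the following theorem of Repov\v s, Skopenkov, and \v S\v cepin \cite{RSS}. Let $X$ be a locally compact subset of a manifold. Suppose that any two points of $X$ are related by a $C^1$ diffeomorphism between ambient neighborhoods that preserves $X$. Then $X$ is a $C^1$ submanifold.

\begin{lemma}\label{AveragingLemma}
Let $E$ be a foliated bundle, possibly zero. Suppose that every holonomy germ $(h,A)$ between points of $\overline T$ extends to a holonomy map on a ball of fixed radius, and that these extensions are bounded in $C^\infty$. Suppose also that, for some $k$, a $C^\infty$ limit of such maps is determined on any connected open set by its $k$-jet at one point. Then $\F$ is Riemannian, and $E$ has an invariant Hermitian metric and a compatible basic connection.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the groupoid of germs, between points of $T$, of $C^\infty$ limits of holonomy maps. By the Arzel\`a--Ascoli theorem, each element of $\mathcal G$ extends to a ball of the fixed radius, with the same bounds. The extension is unique and depends continuously on the $k$-jet.

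Let $X_x$ be the set of elements of $\mathcal G$ with source $x$. It is a closed subset of the manifold of $k$-jets at $x$ with target in $T$. Left composition by elements of $\mathcal G$ acts on this manifold by smooth local diffeomorphisms that preserve $X_x$. Any point of $X_x$ is carried to any other by exactly one germ. Hence $X_x$ is a $C^1$ manifold.

Transporting a volume element from one point gives a continuous, positive, left-invariant density $m_x$ on $X_x$. Every left-invariant density on an open subset of $X_x$ is a constant multiple of $m_x$.

Choose a smooth function $c\geq0$ with compact support in $T$ that is positive somewhere on every leaf. Let $S$ be a Riemannian metric on $T$, or a Hermitian metric or a connection on $E|_T$. Define
\begin{equation*}
\overline S(x)=\frac{\int_{X_x}c(h(x))\,\left((h,A)^*S\right)(x)\,dm_x}{\int_{X_x}c(h(x))\,dm_x}.
\end{equation*}
The integrands have compact support. Right composition with a holonomy germ from $x$ to $x'$ is a diffeomorphism $X_{x'}\rightarrow X_x$ that commutes with left composition. It carries $m_{x'}$ to a multiple of $m_x$, so $\overline S$ is invariant.

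It remains to prove that $\overline S$ is smooth. For $x'$ near $x$, continuation of germs identifies open subsets of $X_x$ and $X_{x'}$ that contain the supports of the integrands. This identification commutes with left composition. Its graph is therefore a $C^1$ manifold, again by \cite{RSS}. The two projections of the graph are bijections of constant rank, so they are diffeomorphisms. Thus the identification carries $m_x$ to a multiple of $m_{x'}$.

We may therefore compute $\overline S(x')$ by integrating over the fixed measure space $(X_x,m_x)$. The integrands are smooth in $x'$ with uniform bounds, so $\overline S$ is smooth. Finally, we replace the invariant connection by its metric part.
\end{proof}

\subsection{Reduction to Hermitian bundles}

For a foliated bundle $E$, let $E^{\mathrm{bd}}\subset E$ be the set of vectors whose parallel translates along all leafwise paths form a bounded set. Every basic section takes its values in $E^{\mathrm{bd}}$. In general the dimension of the fibers of $E^{\mathrm{bd}}$ can jump, but an elliptic operator prevents this.

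\begin{proposition}\label{CoreProposition}
Let $\F$ be Riemannian with $q\geq3$, and let $D$ be a basic elliptic operator from $E_1$ to $E_2$. Then $E_1^{\mathrm{bd}}$ and $E_2^{\mathrm{bd}}$ are smooth foliated subbundles of the same rank, and $D$ restricts to an operator between them with invertible symbol. They have invariant Hermitian metrics and compatible basic connections.
\end{proposition}

\begin{proof}
Take $g$ to be invariant. By (H1), all holonomy germs between points of $\overline T$ extend to balls of a fixed radius. Let $B\subset T$ be a ball of less than half this radius, with center $x$. Let $\mathcal H$ be the set of holonomy maps on $B$ whose image meets $\overline T$. Every germ from a point of $B$ to $\overline T$ extends to an element of $\mathcal H$.

Each element $(h,A_1,A_2)$ of $\mathcal H$ is a morphism from $D$ to $h^*D$. The maps $h$ are isometries, so the operators $h^*D$ lie in a $C^\infty$-compact set of elliptic operators.

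Suppose that $F\subset E_1|_B$ is a smooth subbundle that contains $E_1^{\mathrm{bd}}|_B$, and that $D$ restricts to an elliptic operator from $F$ to $\sigma(\xi)F$. We start with $F=E_1|_B$. Suppose that the norms of the restrictions $A_1|_{F_x}$ are unbounded on $\mathcal H$. Choose a sequence along which they tend to infinity, and divide each morphism by this norm. By Proposition \ref{LiouvilleProposition}(1), a subsequence converges in $C^\infty(B)$ to a nonzero morphism $C$ from $D|_F$ to an elliptic operator. Clearly $C$ annihilates $E_1^{\mathrm{bd}}|_B$. By Proposition \ref{LiouvilleProposition}(2), we may replace $F$ by the subbundle $\ker C$, which has smaller rank.

After finitely many steps, the restrictions $A_1|_{F_x}$ are bounded. By Proposition \ref{LiouvilleProposition}(1), the maps $A_1|_F$ are then bounded in $C^\infty$ on compact subsets of $B$. Hence $F=E_1^{\mathrm{bd}}|_B$. The symbol is invariant and the holonomy preserves $|\xi|$, so $\sigma(\xi)F=E_2^{\mathrm{bd}}|_B$.

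The subbundles $E_i^{\mathrm{bd}}$ are invariant by definition, and the bounds just obtained are uniform because $M$ is compact. A limit of holonomy maps is an isometry together with a morphism of elliptic operators, so it is determined by its $1$-jet at one point. We may therefore apply Lemma \ref{AveragingLemma} to both subbundles.
\end{proof}

\begin{corollary}\label{OddCorollary}
On a transversally oriented Riemannian foliation of odd codimension $q\geq3$, every basic elliptic operator has basic index zero.
\end{corollary}

\begin{proof}
By Proposition \ref{CoreProposition}, we may assume that the bundles are Hermitian with basic connections. Let $G=SO(q)$. El Kacimi's construction (\cite[Sections 2.7 and 2.8]{EK}; see also \cite[Section 3]{PR}) identifies $D$ with the invariant part of a $G$-transversally elliptic operator on the basic manifold $W$.

Reading $\sigma$ in transverse frames gives a class $[\sigma]\in K_G(W\times\R^q)$. The symbol of the operator on $W$ is the pullback of this class under the natural proper map $T_G^*W\rightarrow W\times\R^q$. By \cite{At}, $\ind_b(D)$ is thus the image of $[\sigma]$ under a homomorphism to $\mathbb Z$.

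Let $\alpha$ be the antipodal map of $\R^q$. Since $\sigma(-\xi)=\pm\sigma(\xi)$, we have $\alpha^*[\sigma]=[\sigma]$. As a representation of a maximal torus, $\R^q=\C^{(q-1)/2}\oplus\R$. So $\alpha$ is homotopic, through linear isomorphisms commuting with the torus, to the reflection of the last factor. This reflection acts on $K$-theory as $-1$. Restriction to a maximal torus is injective, so $2[\sigma]=0$, and the index vanishes.
\end{proof}

\section{Operators on non-Riemannian foliations}\label{ConformalSection}

In this section $\F$ is conformal and $q\geq3$. The letters $C$ and $c$ denote positive constants that are independent of the holonomy map under consideration.

\subsection{Distortion of conformal maps}

Let $h$ be a conformal local diffeomorphism between open subsets of $T'$, and put $w=\log|h'|$. The transformation law for the Schouten tensor $P$ of $g$ is
\begin{equation}\label{Hessian}
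\nabla^2w=dw\otimes dw-\tfrac12|dw|^2g+P-h^*P .
\end{equation}
The last two terms are bounded by $C(1+|h'|^2)$. Compare the Schwarzian tensor of \cite{OS}.

\begin{lemma}\label{DistortionLemma}
There are constants $C$ and $\delta>0$ with the following properties.
\begin{enumerate}
\item If $|h'|\leq\Lambda$ on the ball $B(z,d)$, then $|dw(z)|\leq C(1+\Lambda+1/d)$.
\item Let $[a,b]$ be a geodesic segment of length at most $\delta$ whose image has length $\ell\leq\delta$. Then
\begin{equation*}
|h'(a)|\,|h'(b)|\,d(a,b)^2\leq C\ell^2,
\end{equation*}
and there is a point $z\in[a,b]$ with $|h'(z)|\,d(z,b)\geq\ell/C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a gradient line of $w$ with unit speed, \eqref{Hessian} shows that $f=|dw|$ satisfies $f'\geq\frac12f^2-C(1+\Lambda^2)$. If $f(z)$ exceeded a large multiple of $1+\Lambda+1/d$, then $f$ would blow up within distance $d$. This proves (1).

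For (2), let $\phi(t)$ be the length of the image of the initial part of $[a,b]$ of length $t$. By \eqref{Hessian}, its Schwarzian derivative satisfies
\begin{equation*}
S\phi=w''-\tfrac12(w')^2\leq C\left(1+(\phi')^2\right).
\end{equation*}
Put $\alpha(t)=\kappa^{-1}\tan\kappa t$ and $\beta(s)=\kappa^{-1}\tanh\kappa s$, where $2\kappa^2=C$. Then $S\alpha=C$ and $S\beta=-C$. By the chain rule, $\psi=\beta\circ\phi\circ\alpha^{-1}$ has $S\psi\leq0$. For small $\delta$, the derivatives of $\alpha$ and $\beta$ lie between $\frac12$ and $2$. So it suffices to prove the estimates for $\psi$.

The inequality $S\psi\leq0$ says that $u=\sqrt{\psi'}$ is a concave function of the target variable $s\in[0,\ell']$, where $\ell'=\beta(\ell)$. Lengths in the source are given by $\int u^{-2}ds$. Comparison with the linear interpolation of $u$ gives
\begin{equation*}
\int_0^{\ell'}u^{-2}\,ds\leq\frac{\ell'}{u(0)\,u(\ell')},
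\end{equation*}
which is the first estimate. Concavity also gives $u\leq2u(\ell'/2)$. Hence
\begin{equation*}
\int_{\ell'/2}^{\ell'}u^{-2}\,ds\geq\frac{\ell'}{8\,u(\ell'/2)^2},
\end{equation*}
which is the second.
\end{proof}

\subsection{A criterion for the foliation to be Riemannian}

Let $V\subset T'$ be the set of points that have a neighborhood on which the derivatives $|h'|$ of all holonomy germs have a common positive lower bound. This set is open and invariant.

The \textbf{size} of a map on a ball is the supremum of the lengths of the images of the radii. Fix $\delta_1>0$ with $4\delta_1<\delta_0$ and $4L\delta_1\leq\delta$.

\begin{lemma}\label{SmallLemma}
There is $r_0>0$ such that every holonomy map defined on a ball $B\subset V\cap T$ of radius at most $r_0$ has size at most $\delta_1$.
\end{lemma}

\begin{proof}
Otherwise there are closed balls $B_n\subset V$, with radii tending to $0$, and holonomy maps $h_n$ on them that send some radius to a curve of length $\delta_1$. Choose $z_n\in B_n$ to maximize $|h_n'(z)|\,d(z,\partial B_n)$. Put $\Lambda_n=|h_n'(z_n)|$ and $d_n=d(z_n,\partial B_n)$. By Lemma \ref{DistortionLemma}(2), $\Lambda_nd_n\geq c$. In particular $\Lambda_n\rightarrow\infty$.

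On $B(z_n,d_n/2)$ we have $|h_n'|\leq2\Lambda_n$. By Lemma \ref{DistortionLemma}(1), $|dw|\leq C\Lambda_n$ on $B(z_n,d_n/4)$. Therefore $|h_n'|\geq\Lambda_n/2$ on a ball of radius $c_1/\Lambda_n$ about $z_n$. By path lifting, the image of this ball contains a ball of a fixed radius $c_2$ about $h_n(z_n)$.

These image balls lie in $V$. So a subsequence of $h_n(z_n)$ converges to a point of $V$. But the inverse germs at $h_n(z_n)$ have derivatives $1/\Lambda_n\rightarrow0$, contrary to the definition of $V$.
\end{proof}

\begin{proposition}\label{CriterionProposition}
If $V$ is not empty, then $\F$ is Riemannian.
\end{proposition}

\begin{proof}
Suppose that $V$ has a boundary point in $T$. Choose $a\in V$ close to it, and let $B=B(a,r)$ be the largest ball about $a$ contained in $V$. We may assume that $B(a,2r)\subset T$ and that $r\leq\min(r_0,\delta_1/2)$. Some point $y\in\partial B$ is not in $V$. Let $\lambda>0$ be a lower bound for the derivatives of all holonomy germs on $\overline{B(a,r/2)}$.

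Put $\Lambda=4C\delta^2/(\lambda r^2)$, with $C$ as in Lemma \ref{DistortionLemma}. Put $\varepsilon=\min(r,\delta_1/\Lambda)$ and $B^+=B(a,r+\varepsilon)$. We claim that every holonomy germ from a point of $B^+$ to $\overline T$ extends to $B^+$, with size at most $2\delta_1$.

We use induction on $n$ in (H1). If a partial product has size at most $2\delta_1$ on $B^+$, then the next one, $h$, is defined on $B^+$ and has size at most $2L\delta_1$. Given $x\in B^+$, choose $b$ on the diameter through $x$, at distance $r/2$ from $a$ on the opposite side. The image of $[b,x]$ has length at most $4L\delta_1\leq\delta$, and $|h'(b)|\geq\lambda$. So Lemma \ref{DistortionLemma}(2) gives $|h'(x)|\leq\Lambda$. By Lemma \ref{SmallLemma}, $h$ has size at most $\delta_1$ on $B$. Its size on $B^+$ is therefore at most $\delta_1+\Lambda\varepsilon\leq2\delta_1$. This proves the claim, together with the bound $|h'|\leq\Lambda$.

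By Lemma \ref{DistortionLemma}(1), $|dw|$ is uniformly bounded on $B(a,r+\varepsilon/2)$. Since $|h'(a)|\geq\lambda$, the derivatives have a common positive lower bound on this ball. Thus $y\in V$, a contradiction.

Since $M$ is connected, it follows that $V=T'$. By compactness, the derivatives of all holonomy germs are bounded below. Passing to inverses, we see that they are also bounded above. By (H1), all germs between points of $\overline T$ extend to balls of a fixed radius. After shrinking the radius, $dw$ is bounded on these balls by Lemma \ref{DistortionLemma}(1).

The second derivatives of a conformal map are expressed by $dh$ and $dw$. Together with \eqref{Hessian}, this gives a closed first order system for $(h,dh,dw)$. Hence the extensions are bounded in $C^\infty$, and their limits are determined by $2$-jets. Now apply Lemma \ref{AveragingLemma} with $E=0$.
\end{proof}

\begin{corollary}\label{NegativeCorollary}
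Suppose that $\F$ is not Riemannian. Then every continuous density of negative weight is zero. Moreover, $\F$ is transversely M\"obius: the discs $T'$ may be chosen to be Euclidean balls on which the holonomy acts by M\"obius transformations.
\end{corollary}

\begin{proof}
If $\varphi$ has weight $a<0$, then $|h'(y)|^{-a}\geq|\varphi(y)|/\sup|\varphi|$. So the set where $\varphi\neq0$ is contained in $V$, which is empty.

The norm of the Weyl tensor is a density of weight $-2$. For $q=3$, the norm of the Cotton tensor is a density of weight $-3$. Hence $g$ is conformally flat, and the last assertion follows from Liouville's classical theorem on conformal maps.
\end{proof}

\subsection{The order of vanishing of a density}

Densities of positive weight can exist on a non-Riemannian foliation, but they are very rigid.

\begin{proposition}\label{OrderProposition}
Suppose that $\F$ is not Riemannian. Let $\varphi\geq0$ be a smooth density of weight $a$ that is not identically zero. Then $a\geq0$, and $\varphi$ vanishes to order at most $2a$ at every point.
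\end{proposition}

\begin{proof}
By Corollary \ref{NegativeCorollary}, $a\geq0$, and we may take $g$ to be Euclidean and the holonomy to be M\"obius. If $a=0$, then $|d\varphi|$ has weight $-1$, so $\varphi$ is constant. Assume that $a>0$, and write $a=n+\theta$ with $n$ an integer and $0\leq\theta<1$.

We first find a formula for $\varphi$ near a point $x\in T$ with $\varphi(x)>0$. Near $x$, all holonomy germs satisfy $|h'|^a\leq\sup\varphi/\varphi\leq C$. By (H1), they all extend to one ball about $x$. By Lemma \ref{DistortionLemma}(1), they have bounded distortion on a smaller ball. Since $x\notin V$, there are holonomy maps $h_j$ on this ball with $\varepsilon_j=|h_j'(x)|\rightarrow0$.

After passing to a subsequence, the maps $k_j=(h_j-h_j(x))/\varepsilon_j$ converge to a M\"obius transformation $k$. The invariance of $\varphi$ reads
\begin{equation*}
|k_j'(y)|^a\,\varphi(y)=\varepsilon_j^{-a}\,\varphi\left(h_j(x)+\varepsilon_jk_j(y)\right).
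\end{equation*}
By Taylor's theorem, the right side equals $P_j(k_j(y))+O(\varepsilon_j^{1-\theta})$, where $P_j$ is a polynomial of degree at most $n$. So the $P_j$ converge to a polynomial $P$, and $\varphi=|k'|^{-a}\,P\circ k$ near $x$.

Along a line with parameter $t$, we have $|k'|=1/R$ and $k=N/R$. Here $R\geq0$ and the components of $N$ are polynomials in $t$ of degree at most $2$. Thus, near any point of the line where it is positive, $\varphi$ has the form
\begin{equation}\label{Special}
R(t)^\theta S(t),\qquad R\geq0,\quad\deg R\leq2,\quad\deg S\leq2n .
\end{equation}

Call a function on an open interval \emph{special} if it is real analytic and agrees on some subinterval with a nonzero function of the form \eqref{Special}. That formula is analytic except at a real zero $t_1$ of $R$, where it is a constant multiple of $|t-t_1|^{2\theta}S(t)$. If it is smooth up to $t_1$ from one side, then $2\theta$ is an integer, and on that side it is a polynomial of degree at most $2a$. Two facts follow. The zeros of a special function have order at most $2a$. And a special function that is smooth up to an endpoint extends analytically across that endpoint.

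Now restrict $\varphi$ to a chord of a disc of $T$ through a point where $\varphi>0$. Let $J$ be the largest interval about this point on which $\varphi$ is special. Suppose that $J$ has an endpoint $t_1$ inside the chord. By the second fact, $\varphi$ has a nonzero Taylor series at $t_1$. So $\varphi$ is positive on a punctured neighborhood of $t_1$, and it is also special on the other side of $t_1$. The two analytic extensions have the same Taylor series at $t_1$. Hence $\varphi$ is analytic there, contrary to the choice of $J$.

Therefore, on each disc of $T$, either $\varphi\equiv0$ or $\varphi$ vanishes to order at most $2a$ everywhere. The set where $\varphi$ vanishes to infinite order thus defines an open and closed subset of $M$, and it must be empty.
\end{proof}

\subsection{The main theorem}

\begin{definition}
A foliated bundle $E$ is \textbf{Hermitian of weight} $j\in\R$ if it has a Hermitian metric such that $|Av|=|h'|^j|v|$ for all holonomy maps $(h,A)$. It is \textbf{conformally Hermitian} if it has a filtration by foliated subbundles in which each quotient is Hermitian of some weight.
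\end{definition}

This class contains the tensor, spinor, and density bundles of $Q$, as well as their tensor products with Hermitian foliated bundles. In particular, it contains the domains of the conformal Laplacian and of the twisted Dirac operators.

We also use a theorem of Deroin and Kleptsyn \cite[Corollary 1.3]{DK}. Every minimal set of a conformal foliation of a compact manifold either supports an invariant transverse measure or contains a leafwise loop with hyperbolic holonomy, that is, with $|h'|\neq1$ at the fixed point.

\begin{theorem}\label{MainTheorem}
Let $D$ be a basic elliptic operator from $E_1$ to $E_2$ on a foliation $\F$ of codimension $q\geq3$ of a closed, connected manifold. Then $\F$ is conformal, and one of the following holds.
\begin{enumerate}
\item The foliation is Riemannian. Then $\Gamma_b(E_i)=\Gamma_b(E_i^{\mathrm{bd}})$, and $D$ restricts to an operator with invertible symbol between the subbundles $E_i^{\mathrm{bd}}$. These subbundles have invariant Hermitian metrics and compatible basic connections.

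\item The foliation is not Riemannian, and it is transversely M\"obius. Then $\Gamma_b(E_1)$ and $\Gamma_b(E_2)$ are finite-dimensional under any one of these conditions:
\begin{enumerate}
\item $E_1$ is conformally Hermitian;
\item $E_1$ and $E_2$ admit basic connections;
\item $\F$ has no invariant transverse measure.
\end{enumerate}
If $E_1$ is Hermitian of weight $j$, then $\Gamma_b(E_1)=0$ for $j<0$, and for $j\geq0$,
\begin{equation*}
\dim\Gamma_b(E_1)\leq\operatorname{rank}(E_1)\binom{q+\lfloor2j\rfloor}{q}.
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions \ref{ExistenceProposition} and \ref{CoreProposition} and Corollary \ref{NegativeCorollary}, only the dimension statements in (2) remain. By Theorem \ref{FredholmTheorem}, it is enough to treat $\Gamma_b(E_1)$.

Suppose that $E_1$ is Hermitian of weight $j$, and let $s$ be a nonzero basic section. Then $|s|^2$ is a density of weight $2j$. By Proposition \ref{OrderProposition}, $j\geq0$ and $s$ vanishes to order at most $2j$ at every point. So $\Gamma_b(E_1)$ injects into the space of $\lfloor2j\rfloor$-jets at any point of $T$. This gives the bound, and (a) follows by induction on the length of the filtration.

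Next, suppose that every minimal set contains a loop with hyperbolic holonomy. Reversing the loop if necessary, we obtain a holonomy map $(h,A)$ on a ball $B$ about a fixed point $y$, with $|h'|\leq\kappa<1$ and $\|A^{-1}\|\leq C$. Choose $k$ with $C\kappa^k<1$. If a basic section $s$ vanishes to order $k$ at $y$, then for $x\in B$,
\begin{equation*}
|s(x)|\leq C^n|s(h^nx)|=O\left((C\kappa^k)^n\right)\rightarrow0 .
\end{equation*}
So $s$ vanishes on the saturation of $B$. These open saturations contain all the minimal sets, and hence they cover $M$. Finitely many of them suffice, so a basic section is determined by finite jets at finitely many points. By the theorem of Deroin and Kleptsyn, this proves (c).

For (b), we show that every minimal set $K$ contains such a loop. Invariance of the connections gives
\begin{equation*}
\left|d\log|\det A_i|\right|\leq C(1+|h'|).
\end{equation*}
Let $\nu(y)$ be the average of $|\det\sigma(\xi)|$ over the unit sphere in $Q_y^*$, and let $r$ be the rank of $E_1$. Invariance of the symbol gives
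\begin{equation*}
\nu(h(y))\,|\det A_1|=|h'(y)|^{mr}\,\nu(y)\,|\det A_2| .
\end{equation*}
Hence $|dw|\leq C(1+|h'|)$ for all holonomy maps. By induction in (H1), this has the following consequence. If all the partial products of a germ have derivative at most $\Lambda$ at a point $x$, then the germ extends to a ball about $x$ whose radius depends only on $\Lambda$. On this ball, $|h'|$ varies by a factor of at most $2$.

Suppose that the derivatives of the holonomy germs at points of $K\cap\overline T$ are bounded below. They are then also bounded above. The same induction extends all germs at points near $x\in K\cap T$ to one ball about $x$, with bounded distortion. Thus $x\in V$, contrary to Proposition \ref{CriterionProposition}.

So there are germs at points of $K$ with arbitrarily small derivative. Discarding an initial part of the product, we may assume that all the partial products have derivative at most $1$. We obtain holonomy maps with arbitrarily small derivative on balls $B(x,\varepsilon)$, where $x\in K$ and $\varepsilon$ is fixed. By minimality and compactness, a fixed finite set of holonomy maps suffices to carry any point of $K\cap\overline T$ into any of the balls $B(x,\varepsilon/2)$. A suitable composition is therefore a contraction of $B(x,\varepsilon)$ into itself. Its fixed point is the limit of the iterates of $x$, so it lies in $K$.
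\end{proof}

\section{Examples}\label{ExamplesSection}

None of the foliations in this section is Riemannian.

\begin{example}\label{HopfExample}
Let $q\geq3$ and $n\geq q+2$. Foliate the Hopf manifold
\begin{equation*}
M=\left(\R^n\setminus\{0\}\right)/(x\sim2x)
\end{equation*}
by the fibers of the projection to $\R^q$. For an integer $j\geq0$, the basic sections of $\mathcal L^j$ are the smooth functions on $\R^q$ with $u(2y)=2^ju(y)$. These are the homogeneous polynomials of degree $j$.

The Euclidean Laplacian is a basic elliptic operator $D$ from $\mathcal L^j$ to $\mathcal L^{j-2}$. It is onto on basic sections, so $\ind_b(D)$ is the dimension of the space of spherical harmonics of degree $j$. This number is positive in every codimension, and it depends on $j$. On the other hand, the bundles are topologically trivial and the symbol is $|\xi|^2$, so $\mathcal I(\sigma)=0$.

Thus Corollary \ref{OddCorollary} fails for non-Riemannian foliations, and the basic index alone is not determined by the class of the symbol in $K(Q^*)$. By \eqref{IndexFormula}, the higher indices are not all zero, and together they cancel $\ind_b(D)$.
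\end{example}

\begin{example}
Let $\Sigma$ be a closed oriented surface of genus $\gamma\geq2$, and let $\rho:\pi_1\Sigma\rightarrow SL_2(\C)$ have unbounded image. Let $M$ be the associated flat $\C P^1$-bundle, with its horizontal foliation. For $k\geq0$, let $D$ be the transverse operator $\overline\partial$ on $\mathcal O(k)$. The class $e(T\F)$ is pulled back from $\Sigma$, and $\mathcal I(\sigma)$ integrates to $k+1$ over a fiber. So \eqref{IndexFormula} gives
\begin{equation*}
\ind_0(D)-\ind_1(D)+\ind_2(D)=(2-2\gamma)(k+1).
\end{equation*}

We can check this directly. On $\C P^1$, the operator $\overline\partial$ is onto, and its kernel is the representation $S^k\C^2$. The cone $K^*$ therefore computes $H^*(\Sigma;S^k\C^2)$, whose Euler characteristic is $(2-2\gamma)(k+1)$.
\end{example}

\begin{example}\label{CodimOneExample}
Let $M=S^2\times S^1$, with height function $z$ on $S^2$ and angle $\theta$ on $S^1$. The form $dz+z^3d\theta$ defines a foliation of codimension one. The torus $z=0$ is a leaf with contracting, nonhyperbolic holonomy. Away from this leaf, the function $\theta-1/(2z^2)$ is constant along the leaves.

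Let $E_1$ be the trivial line bundle with the flat connection $\nabla=d+d\theta$, and let $E_2=Q^*\otimes E_1$. Then $\nabla$ restricts to a basic elliptic operator $D$ from $E_1$ to $E_2$. For every smooth $2\pi$-periodic function $G$, the section
\begin{equation*}
s=e^{-1/(2z^2)}\,G\left(\theta-\frac1{2z^2}\right)
\end{equation*}
of $E_1$ is smooth and basic. So $\Gamma_b(E_1)$ is infinite-dimensional, although the foliation is not Riemannian and $E_1$ has no invariant metric. By Theorem \ref{FredholmTheorem}, $D$ is nevertheless Fredholm.
\end{example}

\end{document}
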